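\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Optimal minimax multiple shrinkage estimators are proper Bayes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much risk reduction must be given up when a minimax estimator of a $d$-variate normal mean is required to be proper Bayes. For $d\ge5$, every minimax estimator is matched or beaten on any given compact set by a proper Bayes minimax estimator. The latter can also be made to retain, at every point of the parameter space, any fraction below $d(d-4)/(d-2)^2$ of the original risk reduction, and this constant is sharp. For a mixture of priors centered at $k$ shrinkage targets, we show under a mild tail condition that the minimax estimator with the smallest Bayes risk is itself a proper Bayes multiple shrinkage estimator. Its prior is the given mixture together with one additional component. The given mixture keeps probability of order at least $k^{-2/(d-2)}$ wherever the targets lie, and this order is sharp as well. The flatness condition of Bhagwat, Strawderman and George is not needed, and the risk reduction does not vanish as the targets move apart.
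\end{abstract}

\section{Introduction}

Let $X\sim N_d(\theta,I_d)$, and let an estimator $\delta(X)$ of $\theta\in\R^d$ be judged by its quadratic risk $R(\theta,\delta)=\E_\theta\|\delta(X)-\theta\|^2$. The maximum likelihood estimator $X$ has constant risk $d$, which is the minimax value. Thus $\delta$ is minimax exactly when its \emph{risk reduction}
\begin{equation}\label{gain}
G_\delta(\theta)=d-R(\theta,\delta)
\end{equation}
is nonnegative for all $\theta$. Stein \cite{stein56} discovered that it can be positive everywhere when $d\ge3$, and James and Stein \cite{JS} gave an explicit example. Strawderman \cite{straw71} found minimax estimators that are also proper Bayes, and hence admissible, for $d\ge5$. There are none for $d\le4$ \cite{brown,straw72}. Further spherically symmetric examples are constructed in \cite{FSW98,FSW25}.

Each of these estimators reduces the risk appreciably only near one target. To accommodate several targets $\theta_1,\ldots,\theta_k$, George \cite{george} introduced multiple shrinkage estimators, the posterior means under mixtures of priors centered at the targets. He proved them minimax when the component marginals are superharmonic, which forces the priors to be improper \cite{FSW98}. The first proper Bayes examples were obtained recently by Bhagwat, Strawderman and George \cite{BSG}. Their main theorem requires the component marginals to be flat enough to be superharmonic out to a squared distance proportional to $D=\max_{i,j}\|\theta_i-\theta_j\|^2$. They meet this requirement by rescaling a normal variance mixture prior. The resulting estimators have risk reduction $O(1/D)$ at every $\theta$, the targets included (see Example \ref{ex:points}). This raises the question of how much of the performance of a minimax estimator can be kept when the prior has to be proper.

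In this paper we answer that question. Theorem \ref{thm:main} shows that for $d\ge5$, for every minimax estimator $\delta$, every compact set $K$ and every
\[
0\le\lambda<\lambda_d=\frac{d(d-4)}{(d-2)^2},
\]
there is a proper prior whose Bayes estimator $\delta_\pi$ satisfies
\[
R(\theta,\delta_\pi)\le R(\theta,\delta)\ \text{ on }K,\qquad G_{\delta_\pi}(\theta)\ge\lambda\,G_\delta(\theta)\ \text{ on }\R^d .
\]
This fails for $\lambda=\lambda_d$. In particular, propriety costs nothing at the targets. Theorem \ref{thm:opt} identifies the best multiple shrinkage estimator for a given mixture prior $\pi_*$. Among \emph{all} minimax estimators, the one with the smallest Bayes risk under $\pi_*$ is the Bayes estimator under a proper prior $p\pi_*+(1-p)\pi_0$, with a lower bound on $p$ that does not involve $D$. The components of $\pi_*$ may be point masses, normal priors, any of the proper priors of \cite{BSG} without rescaling, or any spherically symmetric proper priors with minimax Bayes estimators. As the targets separate, this estimator does as well under each component as the best minimax estimator designed for that component alone.

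Minimizing a Bayes risk under a bound on the maximum risk is the restricted Bayes problem of Hodges and Lehmann \cite{HL}, to whom the use of priors of the form $p\pi_*+(1-p)\pi_0$ is due. Its connection with minimum Fisher information was developed in \cite{bickel,BC}, and multivariate versions with the bound imposed on the unbiased estimate of risk were studied in \cite{berger,chen}. Our bound is on the risk itself and equals the minimax value. In that boundary case the least favorable measure may have infinite mass, as it must when $d\le4$. Our main task is to bound this mass. We do so by adapting to Bayes estimators the weighted energy method of Agmon \cite{agmon} for elliptic equations.

In Section \ref{sec:prelim} we collect the facts about Bayes estimators that we need. In Section \ref{sec:weights} we bound the change in a Bayes estimator caused by a slowly varying reweighting of the prior. Section \ref{sec:main} derives the main results from this bound and gives examples, and Section \ref{sec:sharp} shows that they are sharp. Finally, in Section \ref{sec:flat} we weaken the flatness condition under which \cite{BSG} show that no additional component is required.

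\section{Bayes estimators and their risk reduction}\label{sec:prelim}

Throughout, $c$ and $C$ are positive constants that depend only on $d$, and any further dependence is shown by subscripts. We write $\nabla^2$ for the Laplacian, $\phi$ for the $N_d(0,I_d)$ density and $B_s$ for the closed ball of radius $s$ about $0$. Estimators that agree almost everywhere are identified.

It is convenient not to normalize priors. For a nonzero finite measure $\mu$ with total mass $|\mu|$, put
\[
m_\mu=\phi*\mu,\qquad g_\mu=\nabla\log m_\mu,\qquad I(\mu)=\int\|g_\mu\|^2m_\mu\,dx .
\]
The Bayes estimator under $\mu/|\mu|$ is $\delta_\mu(x)=x+g_\mu(x)$, and we write $G_\mu$ for its risk reduction. If $\theta\sim\mu/|\mu|$ and $Y=\theta-X$, then $Y$ is standard normal and independent of $\theta$, and $g_\mu(X)=\E[Y\mid X]$. Hence $I(\mu)\le d|\mu|$, and the orthogonality of conditional expectation gives Brown's identity \cite{brown}: for every estimator $\delta$,
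\begin{equation}\label{brown}
\int G_\delta\,d\mu=I(\mu)-\int\|\delta-\delta_\mu\|^2m_\mu\,dx\ \le\ I(\mu)=\int G_\mu\,d\mu .
\end{equation}
Recall that a risk function which is finite everywhere is continuous in this model. Recall also that for $d\ge3$ the James--Stein estimator has risk reduction
\begin{equation}\label{js}
G_{JS}(\theta)=(d-2)^2\,\E_\theta\|X\|^{-2}\ge\frac{(d-2)^2}{d+\|\theta\|^2}.
\end{equation}

\begin{lemma}\label{lem:cont}
Suppose $\mu_n\to\mu\ne0$ vaguely and $\sup_n|\mu_n|<\infty$. Then $m_{\mu_n}\to m_\mu$ and $g_{\mu_n}\to g_\mu$ pointwise, $G_{\mu_n}\to G_\mu$ uniformly on compact sets, and $I(\mu)\le\liminf I(\mu_n)$.
\end{lemma}

\begin{proof}
The pointwise limits hold because $\phi$ and $\nabla\phi$ vanish at infinity, and Fatou's lemma gives the last claim. By Jensen's inequality,
\[
e^{\|g_\mu(x)\|^2/2}\le\E\big[e^{\|Y\|^2/2}\mid X=x\big]=|\mu|\,\phi(0)/m_\mu(x).
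\]
Since some ball has positive measure, $m_\mu(x)\ge c_\mu e^{-\|x\|^2}$. Therefore $\|g_\mu(x)\|\le C_\mu(1+\|x\|)$, and $G_\mu$ is finite and continuous. The same bounds hold for $\mu_n$, uniformly for large $n$. Dominated convergence now gives $G_{\mu_n}(z_n)\to G_\mu(z)$ whenever $z_n\to z$.
\end{proof}

Superharmonicity of $\sqrt{m_\mu}$ is sufficient for minimaxity \cite{stein81}. The next lemma, a form of the information inequality argument of \cite{stein56,brown}, gives a necessary condition of the same type.

\begin{lemma}\label{lem:info}
Let $\ell(\theta)=\E_\theta\log m_\mu(X)$ and $U=e^{\ell/2}$. Then
\begin{equation}\label{info}
G_\mu=-2\nabla^2\ell-\E_\theta\|g_\mu(X)\|^2\le-2\nabla^2\ell-\|\nabla\ell\|^2=-4\nabla^2U/U .
\end{equation}
Moreover, $m_\mu\le e^{d/2}U^2$ and $\int U^2\le|\mu|$. In particular, $U$ is superharmonic if $\delta_\mu$ is minimax.
\end{lemma}

\begin{proof}
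The growth bounds in the preceding proof allow differentiation under the integral. This gives $\nabla\ell=\E_\theta\,g_\mu(X)$ and $\nabla^2\ell=\E_\theta[(X-\theta)^\top g_\mu(X)]$, and (\ref{info}) follows by expanding the square in the risk. The function $\log m_\mu(x)+\|x\|^2/2$ is convex, so Jensen's inequality gives $\log m_\mu\le\ell+d/2$. It also gives $e^\ell\le\phi*m_\mu$, whose integral is $|\mu|$.
\end{proof}

Our only condition on a component prior $\pi$ will be the finiteness of
\[
J(\pi)=\int\|x\|^2\,\|g_\pi(x)\|^2\,m_\pi(x)\,dx .
\]
When $\pi$ is spherically symmetric, $\delta_\pi$ has the form of Baranchik \cite{baranchik},
\begin{equation}\label{rform}
\delta_\pi(x)=x-\frac{r(t)}{t}\,x,\qquad t=\|x\|^2,
\end{equation}
and $J(\pi)$ is the marginal expectation of $r^2(\|X\|^2)$. So $J(\pi)\le b^2$ if $0\le r\le b$, as is assumed in \cite{BSG}. Here are two other cases.

\begin{lemma}\label{lem:J}
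Let $\pi$ be a proper prior.
\begin{enumerate}
\item[(i)] $J(\pi)\le C(1+\int\|\theta\|^2d\pi)$.
\item[(ii)] If $\pi$ is spherically symmetric and $\delta_\pi$ is minimax, then $J(\pi)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $J(\pi)\le\E\big[\|X\|^2\|Y\|^2\big]$ and $X=\theta-Y$.

For (ii), let $s\ge1$ and let $\chi$ be a smooth function with $\chi=1$ on $B_s$, $\chi=0$ off $B_{2s}$ and $\|\nabla\chi\|\le2/s$. Put $Z=\int\chi^2\,\E_\theta\|g_\pi(X)\|^2d\theta$. From (\ref{info}) and $G_\pi\ge0$,
\[
Z\le-2\int\chi^2\nabla^2\ell=4\int\chi\,\nabla\chi^\top\nabla\ell\le4Z^{1/2}\Big(\int\|\nabla\chi\|^2\Big)^{1/2},
\]
so $Z\le Cs^{d-2}$. As $\int_{B_s}\phi(x-\theta)\,d\theta\ge c$ for $x\in B_s$, we obtain $\int_{B_s}\|g_\pi\|^2\le Cs^{d-2}$. The function $U$ is radial and superharmonic, hence non-increasing in $\|x\|$. Let $U_j$ be its value at radius $2^j$. For $j\ge0$, the shell $B_{2^{j+1}}\setminus B_{2^j}$ contributes to $J(\pi)$ at most
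\[
C\,2^{jd}U_j^2\le C\int_{B_{2^j}\setminus B_{2^{j-1}}}U^2 .
\]
These contributions sum to at most $C$, and $B_1$ contributes at most $I(\pi)\le d$.
\end{proof}

\section{Reweighting priors}\label{sec:weights}

In this section and the next, $d\ge5$ and
\[
\beta=\frac{2}{d-2},\qquad\text{so that}\quad\lambda_d=1-\beta^2 .
\]
We shall multiply a prior by a weight $\psi$ that is a smooth, bounded substitute for the squared distance to the targets. Given $\theta_1,\ldots,\theta_k\in\R^d$, $\eta\in(0,1]$ and $\varepsilon>0$, let
\[
h(x)=\sum_{i=1}^k\big(\eta^{-2}+\|x-\theta_i\|^2\big)^{-(d-2)/2},\qquad F_0=-\beta\log(\varepsilon+h).
\]
Let $\kappa$ be the probability density on $\R^d$ proportional to $e^{-\eta\|z\|}$, and define
\[
F=\kappa*F_0,\qquad\Omega=\big(\kappa*\|\nabla F_0\|^2\big)^{1/2},\qquad\psi=e^F .
\]
These functions are smooth, $\Omega$ is positive, and $F$ is bounded.

\begin{lemma}\label{lem:weight}
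We have
\begin{gather}
\|\nabla F\|\le\Omega\le\eta,\qquad\|\Hess F\|_{op}\le\eta\,\Omega,\qquad\|\nabla\Omega\|\le\eta\,\Omega,\label{slow}\\
e^{-d}\le\psi\,(\varepsilon+h)^\beta\le e^d .\label{size}
\end{gather}
Moreover, for every nonzero finite measure $\mu$,
\begin{equation}\label{hardy}
\int\Omega^2m_\mu\le\beta^2I(\mu)\qquad\text{and}\qquad\int h^\beta m_\mu\le Ck^\beta I(\mu).
\end{equation}
\end{lemma}

\begin{proof}
The logarithm of each term of $h$ has gradient of norm at most $(d-2)\eta/2$. Hence $\|\nabla F_0\|\le\beta\|\nabla\log h\|\le\eta$. Now (\ref{slow}) follows from $\|\nabla\kappa\|=\eta\kappa$ and $\kappa*\|\nabla F_0\|\le\Omega$. Also $|F-F_0|\le\eta\int\|z\|\kappa(z)\,dz=d$, which is (\ref{size}).

Each term of $h$ is superharmonic, so $\|\nabla F_0\|^2\le\beta\nabla^2F_0$. Convolving with $\kappa$ gives $\Omega^2\le\beta\nabla^2F$. Therefore
\[
\int\Omega^2m_\mu\le-\beta\int m_\mu\,g_\mu^\top\nabla F\le\beta\,I(\mu)^{1/2}\Big(\int\Omega^2m_\mu\Big)^{1/2},
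\]
which proves the first part of (\ref{hardy}).

For the second part, let a superscript $\#$ denote the symmetric decreasing rearrangement. The average of $\|y-\theta_i\|^{2-d}$ over a set with the volume of $B_s$ is at most its average $(d/2)s^{2-d}$ over the ball of radius $s$ about $\theta_i$. Hence $h^\#(x)\le(dk/2)\|x\|^{2-d}$. We apply to $v=\sqrt{m_\mu}\in H^1(\R^d)$ the Hardy--Littlewood inequality, Hardy's inequality and the P\'olya--Szeg\H{o} inequality (for the rearrangement inequalities see \cite{LL}), in that order:
\[
\int h^\beta v^2\le\Big(\frac{dk}2\Big)^{\beta}\int\frac{(v^\#)^2}{\|x\|^2}
\le\Big(\frac{dk}2\Big)^{\beta}\beta^2\int\|\nabla v^\#\|^2
\le\Big(\frac{dk}2\Big)^{\beta}\beta^2\int\|\nabla v\|^2 .
\]
The last integral equals $I(\mu)/4$.
\end{proof}

The following estimate is the key to our results. Multiplying the prior by $e^F$ moves the Bayes estimator by about $\nabla F$, and the error in this approximation is controlled by the Fisher information, however irregular the prior may be.

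\begin{lemma}\label{lem:key}
There is a constant $C_0$ depending only on $d$ such that, with $\gamma=\beta+C_0\sqrt\eta$, every nonzero finite measure $\mu$ satisfies
\begin{equation}\label{key}
\int\|g_\mu-g_{\psi\mu}\|^2\,m_{\psi\mu}\le\gamma^2I(\psi\mu).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\psi\mu$ is a probability measure. Let $\theta\sim\psi\mu$ and $Y=\theta-X$, and let $\E^x$ and $\Cov^x$ refer to the conditional law given $X=x$. Write
\[
m=m_{\psi\mu},\quad g=g_{\psi\mu},\quad S=\Hess\log m,\quad I=I(\psi\mu),\quad Q=\E\,\Omega^2(X),\quad M(x)=\E^xe^{3\|Y\|}\ge1 .
\]
The first three conditional cumulants of $Y$ are $g$, $I_d+S$ and the array of second derivatives of $g$. So $g$ and its first and second derivatives are all bounded by $CM$.

By (\ref{slow}), $\Omega(x+y)\le\Omega(x)e^{\|y\|}$. Since $Y$ and $\theta$ are independent, $Q\ge\E\,\Omega^2(\theta)\,\E e^{-2\|Y\|}$, and by Jensen's inequality
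\begin{equation}\label{moment}
\E[\Omega^2(X)M^6(X)]\le\E\big[\Omega^2(X)e^{18\|Y\|}\big]\le\E\,\Omega^2(\theta)\;\E e^{20\|Y\|}\le CQ .
\end{equation}

We first expand $g_\mu-g$. Put $T=F(x)-F(x+Y)$. The posterior under $\mu$ has density proportional to $e^T$ with respect to the posterior under $\psi\mu$, so
\[
g_\mu(x)-g(x)=\Cov^x(Y,e^T)\big/\E^xe^T .
\]
From (\ref{slow}) we have
\[
|T|\le\eta\|Y\|,\qquad|T|\le\Omega(x)\|Y\|e^{\|Y\|},\qquad|T+\nabla F(x)^\top Y|\le\tfrac12\eta\,\Omega(x)\|Y\|^2e^{\|Y\|}.
\]
As $|e^T-1-T|\le\frac12T^2e^{|T|}$, it follows that
\[
e^T=1-\nabla F(x)^\top Y+W,\qquad|W|\le\eta\,\Omega(x)\|Y\|^2e^{2\|Y\|}.
\]
Thus $\Cov^x(Y,e^T)=-(I_d+S)\nabla F+\Cov^x(Y,W)$, where $\|\Cov^x(Y,W)\|\le C\eta\,\Omega M^2$. Also $|\E^xe^T-1|\le\eta M$ and $1/\E^xe^T\le\E^xe^{-T}\le M$. Together these give $\|g_\mu-g+(I_d+S)\nabla F\|\le C\eta\,\Omega M^3$, and so
\begin{equation}\label{expand}
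\|g_\mu-g\|\le\Omega+\Omega\|S\|+C\eta\,\Omega M^3,
\end{equation}
where $\|S\|$ is the Frobenius norm.

To bound the middle term, let $g_1,\ldots,g_d$ be the coordinates of $g$ and integrate by parts:
\[
\int m\,\Omega^2\|S\|^2=\sum_j\int m\,\Omega^2\|\nabla g_j\|^2
=-\sum_j\int m\,\Omega^2g_j\big\{(g+2\nabla\log\Omega)^\top\nabla g_j+\nabla^2g_j\big\}.
\]
There is no boundary term, because the vector field $m\,\Omega^2g_j\nabla g_j$ and its divergence are bounded by the integrable function $CmM^3$. The expression in braces is at most $CM^2$ in absolute value. Using $\Omega\le\eta$, the Cauchy--Schwarz inequality and (\ref{moment}), we get
\[
\int m\,\Omega^2\|S\|^2\le C\eta\int m\,\|g\|\,\Omega M^2\le C\eta\sqrt{IQ}.
\]

By (\ref{expand}) and (\ref{moment}), the $L^2(m)$ norm of $g_\mu-g$ is therefore at most
\[
\sqrt Q+C\sqrt\eta\,(IQ)^{1/4}+C\eta\sqrt Q .
\]
Since $Q\le\beta^2I$ by (\ref{hardy}), this proves (\ref{key}).
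\end{proof}

\section{Optimal multiple shrinkage estimation}\label{sec:main}

Let $\pi_1,\ldots,\pi_k$ be proper priors, and let $\pi_i^{\theta_i}$ be the translate of $\pi_i$ by the target $\theta_i$. For positive weights $w_i$ summing to one, consider the mixture
\begin{equation}\label{mixture}
\pi_*=\sum_{i=1}^kw_i\,\pi_i^{\theta_i},\qquad\text{with}\quad J_*=\max_iJ(\pi_i)<\infty .
\end{equation}
The estimators of \cite{BSG} are the Bayes estimators $\delta_*=\delta_{\pi_*}$ when all $\pi_i$ equal one spherically symmetric prior. In general $\delta_*$ is not minimax, and we shall add mass to $\pi_*$ at points where the risk constraint is binding. The next lemma shows that only a bounded amount can be added in this way.

\begin{lemma}\label{lem:mass}
Let $\delta$ be minimax and $0\le\lambda<\lambda_d$. Suppose that $\mu=\pi_*+\nu$, where $\nu$ is a finite measure and $G_\mu=\lambda G_\delta$ holds $\nu$-almost everywhere. Then
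\[
|\mu|\le C_\lambda(1+J_*)\,k^{2/(d-2)} .
\]
\end{lemma}

\begin{proof}
Since $\beta^2<1-\lambda$, we can fix $\eta$, depending only on $d$ and $\lambda$, so that $\gamma^2<1-\lambda$. We use (\ref{brown}) for the measures $\psi\mu$ and $\psi\pi_i^{\theta_i}$, together with Lemma \ref{lem:key} and $G_\delta\ge0$:
\begin{align*}
(1-\gamma^2)I(\psi\mu)\le\int G_\mu\psi\,d\mu
&=\sum_iw_i\int G_\mu\psi\,d\pi_i^{\theta_i}+\lambda\int G_\delta\,\psi\,d\nu\\
&\le\sum_iw_iI(\psi\pi_i^{\theta_i})+\lambda I(\psi\mu).
\end{align*}
Next, apply Lemma \ref{lem:key} to $\pi_i^{\theta_i}$ and use the triangle inequality. With $\theta\sim\pi_i$, this gives
\[
(1-\gamma)^2I(\psi\pi_i^{\theta_i})\le\E\big[\psi(\theta+\theta_i)\,\|g_{\pi_i}(X)\|^2\big].
\]
Keeping only the $i$th term of $h$ in (\ref{size}), we see that
\[
\psi(\theta+\theta_i)\le e^d(\eta^{-2}+\|\theta\|^2)\le e^d(\eta^{-2}+2\|X\|^2+2\|Y\|^2).
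\]
As $\E[\|Y\|^2\|g_{\pi_i}(X)\|^2]\le\E\|Y\|^4$, the expectation above is at most $C_\lambda(1+J_*)$. Hence $I(\psi\mu)\le C_\lambda(1+J_*)$, uniformly in $\varepsilon$.

Finally, $\|\nabla\log h^\beta\|\le1$, so $\E_\theta h^\beta(X)\ge c\,h^\beta(\theta)$. By (\ref{size}) and (\ref{hardy}),
\[
\int\Big(\frac{h}{\varepsilon+h}\Big)^\beta d\mu\le C\int\psi(\theta)\,\E_\theta h^\beta(X)\,\mu(d\theta)=C\int h^\beta m_{\psi\mu}\le Ck^\beta I(\psi\mu).
\]
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

We now construct the added mass. To obtain both of our main results at once, let $\mathcal A$ be either the single prior $\{\pi_*\}$ or the set of all probability measures on a nonempty compact set $K$.

\begin{lemma}\label{lem:exist}
Let $\delta$ be minimax and $0\le\lambda<\lambda_d$. There are $\alpha\in\mathcal A$ and a finite measure $\nu$ such that $\mu=\alpha+\nu$ satisfies
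\begin{equation}\label{kkt}
G_\mu\ge\lambda G_\delta\ \text{ on }\R^d,\qquad G_\mu=\lambda G_\delta\quad\nu\text{-almost everywhere}.
\end{equation}
For the second choice of $\mathcal A$, we also have
\begin{equation}\label{kkt2}
G_\mu(\theta)-G_\delta(\theta)\ge\int(G_\mu-G_\delta)\,d\alpha\qquad\text{for all }\theta\in K .
\end{equation}
\end{lemma}

\begin{proof}
Fix $n\ge1$. Over $\alpha\in\mathcal A$ and finite measures $\nu$ on $B_n$, consider
\begin{equation}\label{program}
\Lambda(\alpha,\nu)=I(\alpha+\nu)-\int G_\delta\,d\alpha-\lambda\int G_\delta\,d\nu .
\end{equation}
By (\ref{brown}) and (\ref{js}),
\[
\Lambda(\alpha,\nu)\ge(1-\lambda)I(\alpha+\nu)-d\ge(1-\lambda)\frac{(d-2)^2}{d+n^2}\,|\nu|-d .
\]
Also $\Lambda$ is weakly lower semicontinuous, by Lemma \ref{lem:cont} and because $G_\delta$ is bounded and continuous. So it has a minimizer $(\alpha_n,\nu_n)$. Put $\mu_n=\alpha_n+\nu_n$.

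Let $(\alpha',\nu')$ be any other feasible pair. The signed measure $\xi=\alpha'+\nu'-\mu_n$ has compact support for either choice of $\mathcal A$. For $0<t<1$, (\ref{brown}) gives
\[
I(\mu_n+t\xi)-I(\mu_n)\le t\int G_{\mu_n+t\xi}\,d\xi .
\]
Insert this in the inequality expressing minimality, divide by $t$ and let $t\downarrow0$. By Lemma \ref{lem:cont},
\[
\int(G_{\mu_n}-G_\delta)\,d(\alpha'-\alpha_n)+\int(G_{\mu_n}-\lambda G_\delta)\,d(\nu'-\nu_n)\ge0 .
\]
Take $\alpha'=\alpha_n$. Letting $\nu'$ be $\nu_n$ plus a point mass shows that $G_{\mu_n}\ge\lambda G_\delta$ on $B_n$. Letting $\nu'=0$ then shows that equality holds $\nu_n$-almost everywhere. For the second choice of $\mathcal A$, taking $\nu'=\nu_n$ and $\alpha'$ a point mass gives (\ref{kkt2}) for $(\alpha_n,\mu_n)$.

Lemma \ref{lem:mass} now yields $\sup_n|\mu_n|<\infty$. For the second choice of $\mathcal A$ we apply it with $k=1$, $\theta_1=0$ and $\pi_1=\alpha_n$, noting that $J(\alpha_n)$ is bounded by Lemma \ref{lem:J}(i). Along a subsequence, $\alpha_n\to\alpha\in\mathcal A$ weakly and $\nu_n\to\nu$ vaguely, with $\nu$ finite. By Lemma \ref{lem:cont}, $G_{\mu_n}\to G_\mu$ uniformly on compact sets. So the inequalities in (\ref{kkt}) and (\ref{kkt2}) hold in the limit. The equality in (\ref{kkt}) holds as well, since for continuous $f$ with compact support,
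\[
\int f\,(G_\mu-\lambda G_\delta)\,d\nu=\lim_n\int f\,(G_{\mu_n}-\lambda G_\delta)\,d\nu_n=0 .\qedhere
\]
\end{proof}

These lemmas give our two main results.

\begin{theorem}\label{thm:opt}
Let $d\ge5$ and let $\pi_*$ be as in (\ref{mixture}), with arbitrary targets and weights. Among all minimax estimators, exactly one, $\delta_{opt}$, minimizes $\int R(\theta,\delta)\,\pi_*(d\theta)$. It is the Bayes estimator under a proper prior
\[
p\sum_{i=1}^kw_i\,\pi_i^{\theta_i}+(1-p)\,\pi_0,\qquad\text{where}\quad p\ge\frac{c}{1+J_*}\;k^{-2/(d-2)}
\]
and $c>0$ depends only on $d$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:exist} with $\mathcal A=\{\pi_*\}$ and $\lambda=0$. Then $\delta_\mu$ is minimax, and $I(\mu)=\int G_\mu\,d\mu=\int G_\mu\,d\pi_*$. For any minimax $\delta'$, (\ref{brown}) gives
\[
\int G_{\delta'}\,d\pi_*\le\int G_{\delta'}\,d\mu=\int G_\mu\,d\pi_*-\int\|\delta'-\delta_\mu\|^2m_\mu .
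\]
Hence $\delta_\mu$ is the unique optimum. Take $p=1/|\mu|$ and $\pi_0=\nu/|\nu|$ (any $\pi_0$ if $\nu=0$), and apply Lemma \ref{lem:mass}.
\end{proof}

Thus $\delta_{opt}$ is an admissible multiple shrinkage estimator,
\[
\delta_{opt}(x)=\rho_0(x)\,\delta_{\pi_0}(x)+\sum_{i=1}^k\rho_i(x)\,\{\theta_i+\delta_{\pi_i}(x-\theta_i)\},
\]
where $\rho_0(x),\ldots,\rho_k(x)$ are the posterior probabilities of the components. The prior odds $w_i/w_j$ between the targets are the ones originally specified. If $\delta_*$ happens to be minimax, then $\delta_{opt}=\delta_*$ and we may take $p=1$.

\begin{theorem}\label{thm:main}
Let $d\ge5$, let $\delta$ be any minimax estimator, let $K\subset\R^d$ be compact, and let $0\le\lambda<d(d-4)/(d-2)^2$. Then there is a proper prior $\pi$ such that
\begin{align*}
R(\theta,\delta_\pi)&\le R(\theta,\delta)&&\text{for all }\theta\in K,\\
d-R(\theta,\delta_\pi)&\ge\lambda\,\{d-R(\theta,\delta)\}&&\text{for all }\theta\in\R^d .
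\end{align*}
In particular, $\delta_\pi$ is minimax. The first inequality is strict throughout $K$ unless $\delta$ is itself proper Bayes.
\end{theorem}

\begin{proof}
We may assume that $K$ is nonempty. Apply Lemma \ref{lem:exist} with the second choice of $\mathcal A$, and let $\pi=\mu/|\mu|$. The second inequality is contained in (\ref{kkt}). By the equality in (\ref{kkt}) and by (\ref{brown}),
\[
\int(G_\mu-G_\delta)\,d\alpha=\int(G_\mu-G_\delta)\,d\mu+(1-\lambda)\int G_\delta\,d\nu\ge\int\|\delta-\delta_\mu\|^2m_\mu .
\]
The right side is nonnegative, and it is positive unless $\delta=\delta_\mu$. The remaining claims now follow from (\ref{kkt2}).
\end{proof}

Theorem \ref{thm:main} applies to all the minimax estimators of \cite{george} and \cite{BSG}, with $K$ any ball containing the targets. If $R(\theta,\delta)\to d$ as $\|\theta\|\to\infty$, then a large enough $K$ gives $R(\theta,\delta_\pi)\le R(\theta,\delta)+\epsilon$ on all of $\R^d$, for any prescribed $\epsilon>0$.

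Because the bound on $p$ in Theorem \ref{thm:opt} does not involve the positions of the targets, we can let them move apart. Let $R_i^\circ$ be the smallest Bayes risk under $\pi_i$ among minimax estimators. This is the best that could be achieved under minimaxity if the correct component were known.

\begin{corollary}\label{cor:oracle}
Fix $k$, the weights and the priors $\pi_i$ in Theorem \ref{thm:opt}. As $\min_{i\ne j}\|\theta_i-\theta_j\|\to\infty$,
\[
\int R(\theta,\delta_{opt})\,\pi_i^{\theta_i}(d\theta)\longrightarrow R_i^\circ\qquad\text{for every }i .
\]
\end{corollary}

\begin{proof}
Take a sequence of target configurations with separation tending to infinity, and let $\mu_n$ be the corresponding measures from the proof of Theorem \ref{thm:opt}. Their masses are bounded. Given any subsequence, we can therefore pass to a further one along which, for each $i$, the translate of $\mu_n$ by $-\theta_i$ converges vaguely to a finite measure $\mu^{(i)}\ge w_i\pi_i$. Applying (\ref{brown}) to minimax estimators shows that $I(\mu^{(i)})\ge w_i(d-R_i^\circ)$. Balls of any fixed radius about the targets are eventually disjoint, so Lemma \ref{lem:cont} and Fatou's lemma give
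\[
\liminf_n\sum_iw_i\int G_{\mu_n}\,d\pi_i^{\theta_i}=\liminf_nI(\mu_n)\ge\sum_iI(\mu^{(i)})\ge\sum_iw_i(d-R_i^\circ).
\]
On the other hand, $\int G_{\mu_n}\,d\pi_i^{\theta_i}\le d-R_i^\circ$ for each $i$, because translates of $\delta_{\mu_n}$ are minimax. Hence each of these integrals converges to its upper bound.
\end{proof}

\begin{example}[Risk at the targets]\label{ex:points}
Let each $\pi_i$ be the point mass at $0$, so that $J_*\le C$. Then $\delta_{opt}$ minimizes $\sum_iw_iR(\theta_i,\delta)$ over all minimax estimators. The James--Stein estimator has risk $2$ at the origin and its positive part does strictly better, so $R_i^\circ<2$. By Corollary \ref{cor:oracle}, the proper Bayes minimax estimator $\delta_{opt}$ has risk below $2$ at every target once the targets are far enough apart.

For comparison, consider the rescaled priors of \cite[Theorem 4]{BSG}. Their marginals $m$ are mixtures of normal densities with covariance at least $aI_d$. Here $a\ge D/t^\star$, where $t^\star=\sup\{t:r(t)\le d-2\}$ is computed before rescaling. The function $\log m(x)+\|x\|^2/(2a)$ is then convex, so (\ref{info}) bounds the risk reduction at every $\theta$ by
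\[
-2\nabla^2\ell\le 2d/a\le 2d\,t^\star/D .
\]
The risk at the targets thus tends to $d$ as $D\to\infty$.
\end{example}

\begin{example}[Strawderman priors without rescaling]
Let each $\pi_i$ be a proper Strawderman prior \cite{straw71}. For these priors $0\le r\le d+2$, so $J_*\le(d+2)^2$. The simulations in \cite{BSG} indicate that $\delta_*$ loses minimaxity when $D$ is large. Theorem \ref{thm:opt} restores it with the components left unchanged, and with $p\ge c\,k^{-2/(d-2)}$ for every $D$. By Lemma \ref{lem:J}(ii), the same bound holds for arbitrary spherically symmetric proper components with minimax Bayes estimators, such as the Student priors of \cite{FSW98}.
\end{example}

\section{Sharpness}\label{sec:sharp}

We first show that the range of $\lambda$ in Theorem \ref{thm:main} cannot be enlarged, even to its endpoint.

\begin{theorem}\label{thm:sharp}
No proper prior $\pi$ satisfies $G_\pi(\theta)\ge d(d-4)/(d+\|\theta\|^2)$ for all $\theta$. Consequently, for $d\ge5$ no proper Bayes estimator satisfies $G_\pi\ge\lambda_d\,G_{JS}$ everywhere.
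\end{theorem}

\begin{proof}
Suppose there is such a prior. Let $L(s)$ be the average of the function $\ell$ of Lemma \ref{lem:info} over the sphere of radius $s$, and put $u(s)=-sL'(s)$. The spherical average of $\|\nabla\ell\|^2$ is at least $L'(s)^2$. Averaging (\ref{info}) and multiplying by $s^2$ therefore gives
\[
2su'+2(d-2)u-u^2\ge\frac{d(d-4)s^2}{d+s^2}\ge d(d-4)-\frac{d^3}{s^2},
\]
that is, $2su'\ge(u-d)(u-d+4)-d^3/s^2$. Hence $y=u-d-d^3/s^2$ satisfies $2sy'\ge y^2$ wherever $y>0$. If $y$ were positive at some point, it would remain positive afterwards with $(1/y)'\le-1/(2s)$, which is impossible. So $u\le d+d^3/s^2$, and
\[
L(s)\ge L(1)-d\log s-d^3/2\qquad\text{for }s\ge1 .
\]
By Jensen's inequality the spherical average of $e^\ell$ is at least $c_\pi s^{-d}$ for $s\ge1$. This contradicts $\int e^\ell\le1$. The second statement follows from (\ref{js}).
\end{proof}

For $d\le4$ the first statement includes the known nonexistence of proper Bayes minimax estimators. Next we show that the order of $p$ in Theorem \ref{thm:opt} cannot be improved, whatever the component prior.

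\begin{theorem}\label{thm:sharpk}
Let $d\ge5$ and let $\pi$ be a proper prior. For every $k$ there are targets $\theta_1,\ldots,\theta_k$ with the following property. If $\pi_*=k^{-1}\sum_i\pi^{\theta_i}$ and the Bayes estimator under a proper prior $p\pi_*+(1-p)\pi_0$ is minimax, then $p\le C_\pi\,k^{-2/(d-2)}$.
\end{theorem}

\begin{proof}
Let $N=\lceil k^{1/d}\rceil$ and $s=N^{2/(d-2)}$, and take any $k$ distinct points of the grid $\{s,2s,\ldots,Ns\}^d$ as targets. Put
\[
v(x)=\sum_{i=1}^k\min\{1,\|x-\theta_i\|^{2-d}\}.
\]
For $j\ge2$, the $j$th nearest target to any $x$ is at distance at least $csj^{1/d}$. Hence $v\le1+Cs^{2-d}k^{2/d}\le C$ everywhere. On the cube $[0,Ns]^d$ we have $v\ge ck(Ns)^{2-d}=ckN^{-d}\ge c$.

Assume $p>0$, and apply Lemma \ref{lem:info} to $\mu=\pi_*+p^{-1}(1-p)\pi_0$, which has mass $1/p$. The function $U$ is positive and superharmonic, and $U^2\ge e^{-d/2}m_\mu\ge c_\pi/k$ on the unit balls about the targets. Off these balls $v$ is harmonic, and it vanishes at infinity. The minimum principle thus gives $U\ge c_\pi k^{-1/2}v$ everywhere. Therefore
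\[
1/p\ge\int U^2\ge c_\pi k^{-1}(Ns)^d\ge c_\pi k^{2/(d-2)} .\qedhere
\]
\end{proof}

In particular, no fixed proper $\pi$ makes $\delta_*$ minimax for all target configurations. The additional component in Theorem \ref{thm:opt} is therefore unavoidable.

\section{Mixtures that need no additional component}\label{sec:flat}

We now return to the setting of \cite{BSG}, where all components are translates of one spherically symmetric prior, proper or not, with Bayes estimator (\ref{rform}). Under the shape conditions of the next theorem, \cite[Theorem 2]{BSG} proves $\delta_*$ minimax if $r(t)\le d-2$ for all $t\le D\,b^2/\{2(d-2)-b\}^2$. Using their ingredients, but estimating the cross terms together rather than in pairs, we obtain a strictly shorter range.

\begin{theorem}\label{thm:flat}
Suppose that $r$ is non-decreasing, $r(t)/t$ is non-increasing, and $0\le r\le b$ with $d-2<b<2(d-2)$. Then $\delta_*$ is minimax provided
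\[
r(t)\le d-2\qquad\text{for all }t\le s_0=\frac{(d-2)\,D}{2(d-2)-b}.
\]
\end{theorem}

\begin{proof}
Put $q=d-2$ and $\tau=(2q-b)/q\in(0,1)$, so that $D=\tau s_0$. Fix $x$ different from the targets, and write $y_i=x-\theta_i$, $t_i=\|y_i\|^2$ and $r_i=r(t_i)$. Let $m_i$ be the component marginals and $\rho_i=w_im_i/\sum_jw_jm_j$. Stein's unbiased estimate \cite{stein81} of $R(\theta,\delta_*)-d$ is
\[
\hat\Delta=2\sum_i\rho_i\frac{\nabla^2m_i}{m_i}-\Big\|\sum_i\rho_i\frac{\nabla m_i}{m_i}\Big\|^2,
\]
where
\[
\frac{\nabla m_i}{m_i}=-\frac{r_i}{t_i}\,y_i,\qquad\frac{\nabla^2m_i}{m_i}=\frac{r_i(r_i-q)}{t_i}-2r'(t_i).
\]
It suffices to show that $\hat\Delta\le0$. Let $A=\sum_i\rho_ir_i/t_i$, which we may assume positive. Let $\bar r,\bar t,\bar y$ be the averages of $r_i,t_i,y_i$ with weights $a_i=\rho_ir_i/(At_i)$. As $r(t)$ and $r(t)/t$ are oppositely monotone, Chebyshev's sum inequality gives $A\bar r\le A\sum_i\rho_ir_i=A^2\bar t$. Hence
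\begin{equation}\label{sure}
\hat\Delta/A\le2(\bar r-q)-A\|\bar y\|^2\le2(\bar r-q)-\bar r\,\|\bar y\|^2/\bar t .
\end{equation}

Call $i$ \emph{far} if $t_i>s_0$, and let $P$ be the total $a$-weight of the far indices. Then $\bar r\le q\{1+(1-\tau)P\}$, so we are done if $P=0$. Otherwise let $T>s_0$ be the $a$-weighted mean of the far $t_i$, so that $PT\le\bar t\le T$. Expand $\|\bar y\|^2$, drop the squared norm of the sum over the indices that are not far, and use $2y_i^\top y_j\ge t_i+t_j-D$ in the other terms. This gives
\[
\|\bar y\|^2\ge P\bar t-P^2D/2+P(1-P)(T-D)\ge P\bar t\,H,\qquad H=1-\tau/2+(1-P)(1-\tau).
\]
Since $PH\le2$, inserting this and the bound on $\bar r$ in (\ref{sure}) yields
\[
\hat\Delta/A\le qP\big[\,2(1-\tau)-\{1+(1-\tau)P\}H\,\big].
\]
The product $\{1+(1-\tau)P\}H$ is concave in $P$. It equals $2-3\tau/2$ at $P=0$ and $2-2\tau+\tau^2/2$ at $P=1$. So it is at least $2(1-\tau)$ on $[0,1]$, and $\hat\Delta\le0$.
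\end{proof}

For instance, when $d=6$ and $b=7.8$, one of the Strawderman cases simulated in \cite{BSG}, the required range drops from $1521D$ to $20D$.

\section{Concluding remarks}

In five or more dimensions, a minimax estimator can always be replaced by a proper Bayes one without loss on a given bounded region. Over the whole parameter space, the fraction of the risk reduction that can be guaranteed has supremum $d(d-4)/(d-2)^2$, which tends to one as $d$ grows. For multiple shrinkage, optimality among minimax estimators leads by itself to a proper prior, so the mixture weights can be read as probabilities.

Unlike the priors of \cite{BSG}, the additional component $\pi_0$ is not given in closed form. It is obtained as a limit of solutions to the convex problems (\ref{program}), and we have not studied their numerical solution. We have also not characterized all priors $\pi_*$ whose optimal minimax estimator is proper Bayes. Some tail condition is necessary: mixing the configurations of Theorem \ref{thm:sharpk} with slowly decreasing weights produces a proper prior that is not a component of any proper prior with a minimax Bayes estimator.

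\end{document}
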